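\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\f}{\mathfrak f}
\newcommand{\oo}{\mathfrak o}
\newcommand{\el}{\mathfrak l}
\newcommand{\s}{\mathfrak s}
\newcommand{\n}{\mathfrak n}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\jj}{\mathbf j}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathop{\rm ad}}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}

\title{Quantum deformations of the Lorentz algebra in any dimension:
all classical $r$-matrices and their twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the classical $r$-matrices of the real Lorentz algebra $\oo(D-1,1)$ for every $D\ge5$ and quantize each of them, by a twist in closed form, as a quasitriangular Hopf $*$-algebra. This extends the known solution for $D=3,4$ to all dimensions, including the de Sitter algebra $\oo(4,1)$. A triangular $r$-matrix either consists of at most two Abelian terms, or is an Abelian modification of a Jordanian $r$-matrix over the real numbers, the complex numbers or the quaternions. The quaternionic type first occurs for $D=6$. The non-triangular $r$-matrices form one family for odd $D$ and $l+1$ families for $D=2l$. They are quantized by a Cartan twist of the standard $q$-deformation, followed by at most four $q$-exponentials.
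\end{abstract}

\section{Introduction}

Many approaches to quantum gravity replace space-time by a noncommutative algebra and its symmetry by a Hopf algebra. One would therefore like to know every way in which a given relativistic symmetry can be deformed. The algebra $\oo(D-1,1)$ is the Lorentz algebra in $D$ dimensions, the de Sitter algebra in $D-1$ dimensions and the Euclidean conformal algebra in $D-2$ dimensions. Thus four-dimensional physics already involves $D=5$ and $D=6$.

The problem has two parts: to list the classical $r$-matrices, and to construct a Hopf $*$-algebra for each of them. For $D=4$ the list was found by Zakrzewski \cite{Zak1} and quantized by Borowiec, Lukierski and Tolstoy \cite{BLT06,BLT08}. These authors later treated all real forms of $\oo(4;\C)$ \cite{BLT16,BLT17}; for $D=3$ see \cite{LT}. To our knowledge no complete list has been given for any $D\ge5$ (cf.\ the discussion in \cite{GH}). In higher dimensions the following is known.

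(i) The non-triangular $r$-matrices of complex simple Lie algebras are described by Belavin--Drinfeld triples \cite{BD}. Their real forms were studied in \cite{CGR,Pan} and classified, in terms of triples compatible with a diagram involution, by Andruskiewitsch and Jancsa \cite{AJ}. Over $\C$ the triples were quantized by Hodges \cite{Ho} in the disjoint case, and in general by Etingof, Schedler and Schiffmann \cite{ESS} and by Isaev and Ogievetsky \cite{IO}. For Lorentz real forms of the standard $q$-deformation in any dimension see \cite{As}.

(ii) The triangular $r$-matrices correspond to quasi-Frobenius subalgebras, for which there is no general classification. Twists in closed form exist for special classes, such as the Abelian twists \cite{Re}, the Jordanian twist \cite{Og}, and its generalizations to semidirect products with an Abelian ideal \cite{KLM,BGNT}.

In this paper both parts of the problem are solved for all $D\ge5$. The main new step is the classification of the triangular $r$-matrices. It produces normal forms which can be quantized by at most two exponentials of the kinds listed in (ii). In the non-triangular case we solve the conditions of \cite{AJ} for $\oo(D-1,1)$, reduce the solutions to inequivalent normal forms, and construct the Lorentz involution on the twisted algebras.

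The paper is arranged as follows. Sect.~2 contains the list of $r$-matrices and the two theorems. The triangular $r$-matrices are quantized in Sect.~3. Sect.~4 describes the $q$-deformation with a Cartan twist, and Sect.~5 its further twisting by Belavin--Drinfeld triples. Sect.~6 gives an outlook. The completeness of the list is proved in the Appendix.

\section{Lorentz algebra in $D$ dimensions and its classical $r$-matrices}

Put $\g=\oo(D-1,1)$ and $n=D-2$. A boost $H$ defines a grading
\begin{equation}
\g=\g_{-1}\oplus\g_0\oplus\g_1,\qquad \g_0=\R H\oplus\oo(n),\qquad \g_1=\{P(v):v\in\R^n\},
\end{equation}
with $[H,P(v)]=P(v)$ and $[A,P(v)]=P(Av)$ for $A\in\oo(n)$. The null rotations $P(v)$ commute with each other. The standard bases are $P_a$ and $M_{ab}$, with $[M_{ab},P_c]=\delta_{ac}P_b-\delta_{bc}P_a$. The subalgebra $\g_0\oplus\g_1$ is the stabilizer of a null line. We write $\sigma$ for the conjugation of $\g_\C$ which fixes $\g$, and $x\wedge y=x\otimes y-y\otimes x$.

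An \emph{$r$-matrix} is an element $r\in\Lambda^2\g$ for which
\begin{equation}
[[r,r]]=[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]
\end{equation}
is $\g$-invariant. It is \emph{triangular} if $[[r,r]]=0$. Since $\g$ is semisimple, $r$-matrices correspond bijectively to Lie bialgebra structures. Two $r$-matrices are \emph{equivalent} if they differ by the action of $O(D-1,1)$ and a positive factor.

A \emph{quantization} of $r$ is a topologically free Hopf $*$-algebra over $\C[[\hbar]]$, with $\hbar^*=\hbar$, which reduces modulo $\hbar$ to $U(\g_\C)$ with $x^*=-x$ for $x\in\g$, and which satisfies
\begin{equation}\label{limit}
\Delta(x)-\Delta^{21}(x)=\imath\hbar\,[r,\,x\otimes1+1\otimes x]+O(\hbar^2).
\end{equation}
We use throughout the direct lifting $(x\otimes y)^*=x^*\otimes y^*$.

\paragraph{Abelian type.} These are the elements
\begin{equation}\label{rA}
r_A\in\Lambda^2\mathfrak a,\qquad \mathfrak a\ \text{a Cartan subalgebra of }\g .
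\end{equation}
Up to conjugacy, $\mathfrak a$ is the sum of $\R H$ and a maximal torus of $\oo(n)$ or, if $D$ is odd, possibly a maximal torus of $\oo(D-1)$.

\paragraph{Euclidean type.} For $0\le2k\le n$ let $\mathfrak a_k$ be the Abelian subalgebra spanned by $M_{12},M_{34},\dots,M_{2k-1,2k}$ and $P_{2k+1},\dots,P_n$. We set
\begin{equation}\label{rE}
r_E=\vartheta+t,\qquad \vartheta=\sum_{i=1}^k\vartheta_i\,P_{2i-1}\wedge P_{2i},\qquad \vartheta_i\in\R,\quad t\in\Lambda^2\mathfrak a_k .
\end{equation}

\paragraph{Jordanian type.} Let $\K$ be $\R$, $\C$ or $\HH$, regarded as a real algebra of dimension $m\le n$ with centre $Z(\K)$. Its units $\jj_1=1,\dots,\jj_m$ identify $\R^n$ with $\K\oplus\R^{n-m}$. They are not to be confused with the scalar $\imath$. For $\K=\HH$ choose any Lie algebra homomorphism $\varpi:\mathop{\rm Im}\HH\cong\mathfrak{su}(2)\to\oo(n-4)$; otherwise put $\varpi=0$.

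Define a linear map $L:\K\to\g_0$ by $L(1)=H$ and by letting $L(v)\in\oo(n)$, for imaginary $v$, act on $\K$ by left multiplication and on $\R^{n-m}$ by $\varpi(v)$. Then
\begin{equation}\label{LP}
[L(v),L(v')]=L(vv'-v'v),\qquad [L(v),P(v')]=P(vv')\qquad(v,v'\in\K).
\end{equation}
Let $\mathfrak d$ consist of those $C\in\oo(n)$ for which there is a derivation $\partial$ of $\K$ with
\begin{equation}\label{der}
[C,L(v)]=L(\partial v),\qquad [C,P(v)]=P(\partial v)\qquad(v\in\K).
\end{equation}
For $\K=\R,\C$ this is $\oo(n-m)$. For $\K=\HH$ it is the sum of a copy of $\mathfrak{su}(2)$ and the centralizer of $\varpi$ in $\oo(n-4)$. Fix a maximal Abelian subalgebra $\mathfrak c\subset\mathfrak d$. We set
\begin{equation}\label{rJ}
r_J=r_\K+t,\qquad r_\K=\sum_{a=1}^mL(\bar\jj_a)\wedge P_a,\qquad t\in\Lambda^2\bigl(\mathfrak c\oplus P(Z(\K))\bigr).
\end{equation}

\paragraph{Non-triangular type.} Let $D=2l+1$ or $D=2l$. Let $\h\subset\g_\C$ be spanned by the rotations of $l$ orthogonal spacelike planes in the first case, and by $H$ and $l-1$ such rotations from $\oo(n)$ in the second. The form $(x,y)=\frac12\mathop{\rm tr}xy$ identifies $\h$ with $\h^*$. The weights $\varepsilon_1,\dots,\varepsilon_l$ of the vector representation are orthonormal, and for even $D$ we take $\varepsilon_l=H$. The simple roots are $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<l$, together with $\alpha_l=\varepsilon_l$ for odd $D$ or $\alpha_l=\varepsilon_{l-1}+\varepsilon_l$ for even $D$.

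Let $\mu$ be the identity for odd $D$. For even $D$ let it be the reflection $\varepsilon_l\mapsto-\varepsilon_l$, which exchanges $\alpha_{l-1}$ and $\alpha_l$. Root vectors with $(e_\alpha,f_\alpha)=1$ can be chosen so that for the simple roots
\begin{equation}\label{sigma}
\sigma\alpha_i=-\alpha_{\mu i},\qquad \sigma e_i=-\zeta_if_{\mu i},\qquad \sigma f_i=-\zeta_ie_{\mu i}.
\end{equation}
Here $\zeta_i=1$, except that $\zeta_l=-1$ for odd $D$, where $\alpha_l$ is a noncompact root. For a skew operator $s$ on $\h$ with $\sigma s\sigma=-s$ put $\hat s=\sum_a\varepsilon_a\otimes s\varepsilon_a$. We set
\begin{equation}\label{rQ}
\imath\,r_Q=\sum_{\alpha>0}e_\alpha\wedge f_\alpha-\hat s-2w_T ,
\end{equation}
where $T:\Gamma_1\to\Gamma_2$ is one of the following maps between sets of simple roots:
\begin{equation}\label{triples}
\begin{array}{lll}
T_\emptyset:&\Gamma_1=\emptyset,& w_T=0,\\[4pt]
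T_0:&\alpha_{l-1}\mapsto\alpha_l,& w_T=\eta\,f_{l-1}\wedge e_l,\quad\eta=\pm1,\\[4pt]
T_j:&\alpha_{l-1}\mapsto\alpha_j\mapsto\alpha_l,& w_T=f_{l-1}\wedge e_j+f_j\wedge e_l+f_{l-1}\wedge e_l\\[2pt]
&\quad(1\le j\le l-2)&\qquad\ \ +\,[f_j,f_{l-1}]\wedge[e_j,e_l].
\end{array}
\end{equation}
The maps $T_0$ and $T_j$ are allowed only for even $D$, and $s$ must obey
\begin{equation}\label{BDs}
s(\alpha-T\alpha)=\alpha+T\alpha\qquad(\alpha\in\Gamma_1).
\end{equation}
For $T_0$ this reads $s\varepsilon_l=-\varepsilon_{l-1}$. For $T_j$ it reads $s\varepsilon_l=-\varepsilon_{l-1}-\alpha_j$ and $s(\varepsilon_{l-1}-\alpha_j)=-\varepsilon_l$. These equations are compatible with skew-symmetry and with $\sigma s\sigma=-s$. Hence $s$ contains $\binom l2$, $\binom{l-1}2$ and $\binom{l-2}2$ free real parameters in the three cases. By (\ref{sigma}), $r_Q$ belongs to $\Lambda^2\g$.

\begin{theorem}\label{th1}
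{\rm(a)} For $D\ge3$, the triangular $r$-matrices of $\oo(D-1,1)$ are exactly the $O(D-1,1)$-conjugates of the elements $r_A$, $r_E$ and $r_J$. The algebra $\K$ and the class of $\varpi$ are invariants of $r_J$.

{\rm(b)} For $D\ge5$, the non-triangular $r$-matrices are, up to equivalence, exactly the elements $r_Q$. Different data $(T,\eta,s)$ give inequivalent $r$-matrices, except that $(T_\emptyset,s)$ is equivalent to $(T_\emptyset,\mu s\mu)$.
\end{theorem}

\begin{theorem}\label{th2}
The $r$-matrices $r_A$, $r_E$, $r_J$ are quantized by the unitary twists (\ref{FAE}) and (\ref{FJ}) of $U(\g_\C)[[\hbar]]$. The $r$-matrices $r_Q$ are quantized by the Hopf algebra $U_s$ of Sect.~4, twisted by (\ref{F0}) for $T_0$ and by (\ref{Fj}) for $T_j$, with the involution (\ref{star}). In every case the universal $R$-matrix satisfies $R^*=R^{21}$.
\end{theorem}

For $D=4$ the Jordanian $r$-matrices over $\R$ and $\C$ are $r_2$ and $r_1$ of \cite{BLT08}. For the de Sitter algebra $\oo(4,1)$ the complete list consists of the two families (\ref{rA}), the one-parameter family (\ref{rQ}) with $T=T_\emptyset$, and
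\begin{equation}
\begin{array}{c}
\beta\,P_1\wedge P_2+\gamma\,M_{12}\wedge P_3,\qquad (H+\gamma M_{23})\wedge P_1,\\[5pt]
H\wedge P_1-M_{12}\wedge P_2+\gamma\,P_1\wedge P_2\qquad(\beta,\gamma\in\R).
\end{array}
\end{equation}
For $\oo(5,1)$ the list includes the quaternionic $r$-matrix and the Cremmer--Gervais triple $T_1$. Nontrivial $\varpi$ occur from $D=9$ on.

\section{Hopf structure of Abelian, Euclidean and Jordanian deformations}

Put $\xi=\imath\hbar$. A twist is a counital element $\F=1+\xi\phi+O(\hbar^2)$ satisfying
\begin{equation}\label{cocycle}
\F^{12}(\Delta\otimes\id)(\F)=\F^{23}(\id\otimes\Delta)(\F).
\end{equation}
It produces a new quasitriangular Hopf algebra \cite{Maj} with
\begin{equation}\label{twisted}
\Delta_\F=\F\Delta(\cdot)\F^{-1},\qquad S_\F=uS(\cdot)u^{-1},\qquad R_\F=\F^{21}R\F^{-1},
\end{equation}
where $u$ is the image of $(\id\otimes S)\F$ under multiplication. The $r$-matrix in (\ref{limit}) changes by $\phi-\phi^{21}$. If $\F'$ is a twist for $\Delta_\F$, then $\F'\F$ is a twist for $\Delta$. A unitary twist, $\F^*=\F^{-1}$, gives a Hopf $*$-algebra with the same involution.

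If $t$ is a real bivector in commuting, primitive, anti-Hermitian elements, then $e^{\xi t/2}$ is a unitary twist \cite{Re}. The elements of $\mathfrak a_k$ leave $\vartheta$ invariant, so they stay primitive after twisting by $e^{\xi\vartheta/2}$. Therefore $r_A$ and $r_E$ are quantized by
\begin{equation}\label{FAE}
\F_A=e^{\xi r_A/2},\qquad \F_E=e^{\xi t/2}\,e^{\xi\vartheta/2}.
\end{equation}

For the Jordanian type we collect $P_1,\dots,P_m$ into the $\K$-valued elements
\begin{equation}
p=\sum_{a=1}^m\bar\jj_aP_a,\qquad \kappa=1+\xi p,\qquad\text{so that}\quad P(v)=\re(pv).
\end{equation}
The maps $L$, $P$ and $\re$ are extended linearly to $\K$-valued elements with coefficients in a commutative algebra. For such an element $k=1+O(\hbar)$ put $G(k)=\exp L(\ln k)$, where the coefficients of $k$ are placed in a different tensor factor from $L$. By (\ref{LP}) and the Campbell--Hausdorff formula,
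\begin{equation}\label{G}
G(k)G(k')=G(kk'),\qquad G(k)\,p\,G(k)^{-1}=p\,k .
\end{equation}
The second relation is a restatement of $G(k)P(v)G(k)^{-1}=P(kv)$. Indicating tensor factors by superscripts, we define
\begin{equation}\label{FK}
\F_\K=G^{(1)}(\kappa^{(2)})=\exp\Bigl(H\otimes\ln|\kappa|-\sum_{a=2}^mL(\jj_a)\otimes\frac{P_a}{\Pi}\arctan\frac{\xi\Pi}{1+\xi P_1}\Bigr),
\end{equation}
where $\Pi^2=\sum_{a=2}^mP_a^2$ and $|\kappa|^2=(1+\xi P_1)^2+\xi^2\Pi^2$. Only even powers of $\Pi$ occur. For $\K=\R$ this is the twist of \cite{Og}, and for $\K=\C$ it is the Jordanian factor of the twist of \cite{BLT06}. All three belong to the class of twists for semidirect products considered in \cite{KLM,BGNT}.

The cocycle equation follows from (\ref{G}):
\begin{equation}
\begin{aligned}
\F_\K^{23}(\id\otimes\Delta)\F_\K&=G^{(2)}(\kappa^{(3)})\,G^{(1)}(\kappa^{(3)}+\xi p^{(2)})\\
&=G^{(1)}(\kappa^{(3)}+\xi p^{(2)}\kappa^{(3)})\,G^{(2)}(\kappa^{(3)})\\
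&=G^{(1)}(\kappa^{(2)})\,G^{(1)}(\kappa^{(3)})\,G^{(2)}(\kappa^{(3)})=\F_\K^{12}(\Delta\otimes\id)\F_\K .
\end{aligned}
\end{equation}
The components of $\ln\kappa$ are Hermitian and the $L(\jj_a)$ are anti-Hermitian, so $\F_\K$ is unitary. Its first-order term is $\xi\sum_aL(\bar\jj_a)\otimes P_a$, so it quantizes $r_\K$.

One formula gives the twisted coproduct $\Delta_\K$ of every generator $x\in\g$. Put $y_a=\bar\jj_a(\kappa^{(2)})^{-1}$ and let $L$ act in the first factor. Then
\begin{equation}\label{cop}
\begin{aligned}
\Delta_\K(x)={}&e^{\ad L(\ln\kappa^{(2)})}(x\otimes1)+1\otimes x+\xi\sum_{a=1}^m(1\otimes[P_a,x])\,L(y_a)\\
&+\frac{\xi^2}2\sum_{a,b=1}^m\bigl(1\otimes[P_a,[P_b,x]]\bigr)\bigl(L(y_a)L(y_b)-L(y_ay_b)\bigr).
\end{aligned}
\end{equation}
Indeed, three commutators with elements of $\g_1$ annihilate $\g$. Thus for a function $\Phi$ of the $P_a$, with partial derivatives $\Phi_{,a}$, we have
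\[
\Phi x=x\Phi+\sum_a[P_a,x]\,\Phi_{,a}+\tfrac12\sum_{a,b}[P_a,[P_b,x]]\,\Phi_{,ab}.
\]
Now (\ref{G}) gives $(\F_\K)_{,a}=\xi L(y_a)\F_\K$, and $(y_a)_{,b}=-\xi y_ay_b$. This proves (\ref{cop}). In particular,
\begin{equation}\label{copK}
\begin{array}{ll}
\Delta_\K(\kappa)=\kappa^{(1)}\kappa^{(2)},&\Delta_\K(L(v))=L^{(1)}\bigl(v(\kappa^{(2)})^{-1}\bigr)+1\otimes L(v),\\[4pt]
S_\K(\kappa)=\kappa^{-1},&S_\K(L(v))=-L(v\kappa),
\end{array}
\end{equation}
where in the last expression the coefficients of $\kappa$ stand on the right.

It remains to include the term $t$ of (\ref{rJ}). For $z\in Z(\K)$ put
\begin{equation}
\tilde P(z)=\xi^{-1}\re(z\ln\kappa)=P(z)+O(\hbar).
\end{equation}
These elements are anti-Hermitian. They are primitive for $\Delta_\K$, because $\ln(\kappa^{(1)}\kappa^{(2)})-\ln\kappa^{(1)}-\ln\kappa^{(2)}$ is a series of commutators in $\K$, and $\re(z\,\cdot)$ vanishes on commutators.

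Let $C\in\mathfrak c$, with derivation $\partial$ as in (\ref{der}). From $\re\circ\,\partial=0$ we get $[C,p]=-\partial p$, hence $[C,\ln\kappa]=-\partial\ln\kappa$. It follows that $C$ commutes with $\tilde P(z)$. It also follows that $C\otimes1+1\otimes C$ commutes with the exponent in (\ref{FK}), so $C$ is primitive for $\Delta_\K$. Let $\tilde t$ be obtained from $t$ by replacing each $P(z)$ with $\tilde P(z)$. Then
\begin{equation}\label{FJ}
\F_J=e^{\xi\tilde t/2}\,\F_\K
\end{equation}
is a unitary twist which quantizes $r_J$.

For all these twists $R=\F^{21}\F^{-1}$, so $R^*=R^{-1}=R^{21}$. The quantum Yang--Baxter equation for $R$, at order $\hbar^2$, shows that $r_A$, $r_E$ and $r_J$ are triangular $r$-matrices.

\section{Twisted $q$-deformation of Cartan type}

Let $q=e^\hbar$ and $\lambda=q-q^{-1}$. The Drinfeld--Jimbo algebra is generated by $\h$ and by elements $\tilde e_i$, $\tilde f_i$ of weights $\pm\alpha_i$. They obey the $q$-Serre relations and $[\tilde e_i,\tilde f_k]=\delta_{ik}(q^{\alpha_i}-q^{-\alpha_i})/\lambda$. The elements of $\h$ are primitive, and
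\[
\Delta\tilde e_i=\tilde e_i\otimes1+q^{\alpha_i}\otimes\tilde e_i,\qquad
\Delta\tilde f_i=\tilde f_i\otimes q^{-\alpha_i}+1\otimes\tilde f_i .
\]
The universal $R$-matrix is $q^{\Omega_0}\tilde\Theta^{-1}$, where $\Omega_0=\sum_a\varepsilon_a\otimes\varepsilon_a$ and $\tilde\Theta$ is the quasi-$R$-matrix. We need the following standard facts (\cite[Ch.~4]{Lus}, \cite[Ch.~7, 8]{Jan}).
\begin{itemize}
\item One has $\tilde\Theta=1+\sum_{\nu>0}\tilde\Theta_\nu$, where $\tilde\Theta_\nu$ is a polynomial in $\tilde f_i\otimes1$ and $1\otimes\tilde e_i$ of weight $(-\nu,\nu)$. It is the only element of this form for which $q^{\Omega_0}\tilde\Theta^{-1}$ intertwines $\Delta$ and $\Delta^{21}$.
\item The polynomial $\tilde\Theta_\nu$ depends only on the scalar products of the simple roots occurring in $\nu$.
\item For any normal ordering of the positive roots, $\tilde\Theta$ is an ordered product of $q$-exponentials, one for each root, and $\tilde\Theta=1-2\hbar\sum_{\alpha>0}f_\alpha\otimes e_\alpha+O(\hbar^2)$. A simple root of squared length $2$ contributes $\mathrm e(\tilde f_i\otimes\tilde e_i)$, where
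\end{itemize}
\begin{equation}
\mathrm e(x)=\exp_{q^2}(-\lambda x)=\sum_{k\ge0}\frac{(-\lambda x)^k}{(k)_{q^2}!},\qquad (k)_{q^2}=\frac{1-q^{2k}}{1-q^2}.
\end{equation}

Let $U_s$ be the twist of this Hopf algebra by $q^{-\hat s/2}$. As in \cite{Ho,IO} we pass to the generators
\begin{equation}
E_i=\tilde e_i\,q^{s\alpha_i/2},\qquad F_i=\tilde f_i\,q^{s\alpha_i/2},\qquad K_\nu=q^{\nu+s\nu},\qquad K'_\nu=q^{-\nu+s\nu}.
\end{equation}
Writing $K_i$, $K_i'$ for $\nu=\alpha_i$, we have $[E_i,F_k]=\delta_{ik}(K_i-K'_i)/\lambda$ and
\begin{equation}\label{Us}
\begin{array}{ll}
\Delta E_i=E_i\otimes1+K_i\otimes E_i,&\quad S(E_i)=-K_i^{-1}E_i,\\[4pt]
\Delta F_i=F_i\otimes K'_i+1\otimes F_i,&\quad S(F_i)=-F_iK_i'^{-1}.
\end{array}
\end{equation}
At $\hbar=0$ the map $(\Delta-\Delta^{21})/\hbar$ sends $e_i$ to $(\alpha_i+s\alpha_i)\wedge e_i$ and $f_i$ to $(\alpha_i-s\alpha_i)\wedge f_i$. This is (\ref{limit}) for the $r$-matrix (\ref{rQ}) with $w_T=0$.

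The $R$-matrix of $U_s$ is
\begin{equation}
R=q^{\Omega_0+\hat s}\,\Theta^{-1},\qquad \Theta=q^{-\hat s/2}\,\tilde\Theta\,q^{\hat s/2}=\sum_{\nu\ge0}\Theta_\nu .
\end{equation}
Here $\Theta_\nu=\tilde\Theta_\nu\,(q^{s\nu/2}\otimes q^{s\nu/2})$ lies in $U^-\otimes U^+$, where $U^-$ and $U^+$ are generated by the $F_i$ and the $E_i$ respectively. When written in these generators, both $\Theta_\nu$ and the Serre relations depend only on the numbers
\begin{equation}\label{form}
\langle\alpha_i,\alpha_k\rangle=(\alpha_i+s\alpha_i,\alpha_k)
\end{equation}
for the simple roots involved.

Conjugation by $q^{-\Omega_0-\hat s}$ sends $x\otimes1$ to $x\otimes K_\nu$ if $x$ has weight $-\nu$, and $1\otimes y$ to $K'_\nu\otimes y$ if $y$ has weight $\nu$. We write the quasitriangularity axioms and the Yang--Baxter equation for $R^{-1}$ and move the Cartan factors to the right. This gives
\begin{gather}
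(E_i\otimes1+K_i\otimes E_i)\,\Theta=\Theta\,(E_i\otimes1+K'_i\otimes E_i),\label{rec}\\
(\Delta\otimes\id)\Theta=\Theta^{23}\Theta^{K'},\qquad(\id\otimes\Delta)\Theta=\Theta^{12}\Theta^{K},\label{DTheta}\\
\Theta^{12}\Theta^K\Theta^{23}=\Theta^{23}\Theta^{K'}\Theta^{12},\label{YBE}
\end{gather}
where $\Theta^K=\sum_\nu(1\otimes K_\nu\otimes1)\Theta_\nu^{13}$, and $\Theta^{K'}$ is the same sum with $K'_\nu$.

We now turn to the real structure. Suppose that $\theta$ is an antilinear involutive algebra automorphism of a Hopf algebra and that
\begin{equation}\label{theta}
(\theta\otimes\theta)\circ\Delta=\Delta^{21}\circ\theta .
\end{equation}
Then $\theta S=S^{-1}\theta$. Hence $S\theta$ is an antilinear involution which reverses products and preserves the coproduct, that is, a Hopf $*$-structure.

The Drinfeld--Jimbo relations are preserved by the antilinear automorphism $\theta$ which fixes $\hbar$, equals $\sigma$ on $\h$, and acts on $\tilde e_i$, $\tilde f_i$ as in (\ref{sigma}). Since $\sigma s\sigma=-s$,
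\begin{equation}\label{thetaE}
\theta E_i=-\zeta_iF_{\mu i},\quad \theta F_i=-\zeta_iE_{\mu i},\quad \theta K_i=K'_{\mu i},\quad \theta K'_i=K_{\mu i}.
\end{equation}
By (\ref{Us}) it satisfies (\ref{theta}). So $U_s$ is a Hopf $*$-algebra with
\begin{equation}\label{star0}
h^*=-\sigma h\quad(h\in\h),\qquad E_i^*=\zeta_iF_{\mu i}K_{\mu i}'^{-1},\qquad F_i^*=\zeta_iK_{\mu i}^{-1}E_{\mu i}.
\end{equation}
Modulo $\hbar$ this is the Lorentz involution.

By (\ref{theta}) the element $((\theta\otimes\theta)R)^{21}$ also intertwines $\Delta$ and $\Delta^{21}$, and its Cartan factor is again $q^{\Omega_0+\hat s}$. The uniqueness of $\tilde\Theta$ therefore gives
\begin{equation}\label{realTheta}
(\theta\otimes\theta)\Theta=\Theta^{21},\qquad(\theta\otimes\theta)R=R^{21}.
\end{equation}
Since $(S\otimes S)R=R$, we obtain $R^*=R^{21}$.

\section{Twisted $q$-deformations for Belavin--Drinfeld triples}

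Let $D=2l$, and let $T$ be $T_0$ or $T_j$, with $\eta=1$ in the latter case. Condition (\ref{BDs}) says that
\begin{equation}\label{KK}
K'_\alpha=K_{T\alpha}\qquad(\alpha\in\Gamma_1).
\end{equation}
It implies that $T$ preserves the form (\ref{form}). Indeed, for $\alpha,\beta\in\Gamma_1$,
\[
\langle T\alpha,T\beta\rangle=(-\alpha+s\alpha,T\beta)=-(\alpha,T\beta+sT\beta)=(\alpha,\beta-s\beta)=\langle\alpha,\beta\rangle .
\]
Hence there are algebra endomorphisms $T_\pm$ of $U^\pm$ with $T_+E_\alpha=\eta E_{T\alpha}$ and $T_-F_{T\alpha}=\eta F_\alpha$ for $\alpha\in\Gamma_1$, which annihilate the remaining generators. For the same reason $(\id\otimes T_+)\Theta=(T_-\otimes\id)\Theta$. Put
\begin{equation}\label{BA}
\F_T=BA,\qquad A=(\id\otimes T_+)\Theta,\qquad B=(\id\otimes T_+^2)\Theta=(T_-\otimes T_+)\Theta .
\end{equation}
This is the twist of Isaev and Ogievetsky \cite{IO} for our triples. We verify the cocycle equation in the present conventions, following their argument.

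Let $X_\nu$ be the component of $X=A,B$ whose first factor has weight $-\nu$, and put $X^{[k]}=\sum_\nu(1\otimes K_{T^k\nu}\otimes1)X_\nu^{13}$. In (\ref{DTheta}) apply $T_+$ or $T_+^2$ to the third factor of the first identity, and $T_-$ or $T_-^2$ to the first factor of the second. Using (\ref{KK}) we get
\[
\begin{array}{ll}
(\Delta\otimes\id)A=A^{23}A^{[1]},&\quad(\id\otimes\Delta)A=A^{12}A^{[1]},\\[3pt]
(\Delta\otimes\id)B=B^{23}B^{[1]},&\quad(\id\otimes\Delta)B=B^{12}B^{[2]}.
\end{array}
\]
Applying $T_-\otimes\id\otimes T_+$ to (\ref{YBE}) gives $A^{12}B^{[1]}A^{23}=A^{23}B^{[2]}A^{12}$. The element $B$ is a series in $F_{l-1}\otimes E_l$, while $A$ contains neither $F_l$ nor $E_{l-1}$. So $B^{12}$ commutes with $A^{23}$ and $B^{23}$, and $A^{12}$ commutes with $B^{23}$. Therefore
\begin{equation}
\begin{aligned}
\F_T^{12}(\Delta\otimes\id)\F_T&=B^{12}B^{23}\,\bigl(A^{12}B^{[1]}A^{23}\bigr)A^{[1]}\\
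&=B^{23}B^{12}\,\bigl(A^{23}B^{[2]}A^{12}\bigr)A^{[1]}=\F_T^{23}(\id\otimes\Delta)\F_T .
\end{aligned}
\end{equation}
Moreover $\F_T-\F_T^{21}=-2\hbar\,w_T+O(\hbar^2)$, so the twisted algebra satisfies (\ref{limit}) with $r=r_Q$.

In terms of the generators the twists are
\begin{align}
\F_{T_0}={}&\mathrm e(\eta\,F_{l-1}\otimes E_l),\label{F0}\\[3pt]
\F_{T_j}={}&\mathrm e(F_{l-1}\otimes E_l)\;\mathrm e(F_j\otimes E_l)\;\mathrm e\bigl(F_{j,l-1}\otimes[E_j,E_l]\bigr)\;\mathrm e(F_{l-1}\otimes E_j),\label{Fj}
\end{align}
where $F_{j,l-1}=q^{-1}F_jF_{l-1}-qF_{l-1}F_j$. To obtain (\ref{Fj}), note that (\ref{KK}) gives $\langle\alpha_j,\alpha_{l-1}\rangle=-2$. If $j<l-2$, the two roots of $\Gamma_1$ are orthogonal, $F_{j,l-1}=0$, and $A$ has two commuting factors. If $j=l-2$, then $\langle\alpha_{l-1},\alpha_j\rangle=0$, and (\ref{rec}) yields
\[
\Theta_{\alpha_{l-1}+\alpha_j}=\lambda^2F_jF_{l-1}\otimes E_jE_{l-1}-\lambda\,F_{j,l-1}\otimes[E_{l-1},E_j].
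\]
This determines the factor of the root $\alpha_{l-1}+\alpha_j$ in the product formula for $\Theta$. The result agrees with the $\mathfrak{sl}(4)$ example of \cite{IO}.

The twists $\F_T$ are not unitary, so the involution has to be deformed as well. On the generators of $U^-$ one checks from (\ref{thetaE}) that $\theta T_+\theta=T_-$. With (\ref{realTheta}) this gives
\[
(\theta\otimes\theta)A=(\id\otimes T_-)\Theta^{21}=A^{21},
\]
and likewise $(\theta\otimes\theta)B=B^{21}$. As $\theta$ is multiplicative,
\begin{equation}
(\theta\otimes\theta)\F_T=\F_T^{21}.
\end{equation}
Thus $\F_T$ is a real cocycle in the sense of Majid \cite[Sect.~2.3]{Maj}. It follows that the same $\theta$ satisfies (\ref{theta}) for the twisted coproduct. Hence
\begin{equation}\label{star}
x^\star=S_{\F_T}(\theta x)=u\,x^*u^{-1}
\end{equation}
is a Hopf $*$-structure on the twisted algebra. Here $x^*$ is given by (\ref{star0}), and $u=1+O(\hbar)$ is the element in (\ref{twisted}); for $T_\emptyset$ we take $u=1$. Finally $(\theta\otimes\theta)R_{\F_T}=R_{\F_T}^{21}$, whence $R_{\F_T}^\star=R_{\F_T}^{21}$. This completes the proof of Theorem~\ref{th2}.

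Sects.~4 and 5 do not use the simplicity of $\g_\C$. For $l=2$ and $T=T_0$ they quantize the $r$-matrix $r_4$ of \cite{BLT08} with the direct involution, the case which was set aside in that paper (see \cite{BLT17} for later work on $D=4$).

\section{Outlook}

Together with the known cases $D=3,4$, Theorems~\ref{th1} and \ref{th2} give all Lie bialgebra structures on the Lorentz algebras with $D\ge3$, and a Hopf $*$-algebra for each. As in \cite{BLT08}, the classification concerns the first order in $\hbar$ and the quantizations are formal. We have not classified deformations which differ only at higher orders, nor constructed operator-algebraic versions.

The result also bears on the Poincar\'e algebra. Zakrzewski showed that for $D>3$ the component in $\Lambda^2\oo(D-1,1)$ of any Poincar\'e $r$-matrix is a triangular Lorentz $r$-matrix, and he organized his $D=4$ table by this component \cite{Zak2}. Theorem~\ref{th1}(a) supplies the corresponding starting list in every dimension.

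\section{Appendix: completeness of the list}

We use the following dichotomy. \emph{A subalgebra of $\g$ either acts completely reducibly on Minkowski space, or is conjugate to a subalgebra of $\g_0\oplus\g_1$.} Indeed, if every invariant subspace $V$ is nondegenerate, then $V^\perp$ is an invariant complement. Otherwise some $V\cap V^\perp$ is an invariant null line. In the completely reducible case the subalgebra is reductive and its centre consists of semisimple elements \cite[Ch.~I, \S6]{Bou}.

\subsection{Triangular $r$-matrices}

A triangular $r$-matrix is the same as a subalgebra $\f\subset\g$, its carrier, with a nondegenerate 2-cocycle $\omega$ \cite{CP}. We fix signs by $(\id\otimes\omega(x,\cdot))\,r=x$ for $x\in\f$.

On a reductive algebra with semisimple part $\s$, every 2-cocycle has the form
\begin{equation}\label{red}
\psi([\cdot,\cdot])+\omega_0,\qquad \omega_0(\s,\cdot)=0,
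\end{equation}
with $\psi$ a linear form. This follows from the cocycle identity and Whitehead's lemma. If $\s\ne0$, the cocycle is degenerate: its kernel contains the element of $\s$ which is Killing-dual to $\psi|_\s$, or all of $\s$ if $\psi|_\s=0$. So \emph{a reductive algebra with a nondegenerate 2-cocycle is Abelian}. In particular, a completely reducible carrier lies in a Cartan subalgebra, and $r$ is of Abelian type.

From now on $\f\subset\g_0\oplus\g_1$. In both cases below we reach a decomposition $\f=\el\oplus W$. Here $\el$ is a subalgebra with a central element $X$, and $W\subset\g_1$ is an ideal on which $\ad X$ is invertible. The cocycle identity for $X$, $Y\in\el$ and $w\in W$ reads $\omega(Y,[X,w])=\omega(X,[Y,w])$. Therefore
\begin{equation}\label{phi}
\omega(Y,w)=\varphi([Y,w]),\qquad\text{where}\quad\varphi(w)=\omega\bigl(X,(\ad X)^{-1}w\bigr).
\end{equation}

\paragraph{Case 1: $\f\subset\oo(n)\oplus\g_1$.}
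Every $\ad x$, $x\in\f$, has imaginary spectrum, so $\f$ is unimodular. By Chu's theorem \cite{Chu}, a unimodular Lie algebra with a nondegenerate 2-cocycle is solvable. Hence the projection $\mathfrak t$ of $\f$ to $\oo(n)$ is Abelian.

Let $V_0\subset\R^n$ be the common kernel of $\mathfrak t$, and $V_1=V_0^\perp$. Choose $X=A+P(v)\in\f$ with $\ker A=V_0$. After conjugation by an element of $\exp P(V_1)$ we may assume $v\in V_0$. Then $\ad X$ vanishes on the Abelian algebra $\mathfrak t\oplus P(V_0)$ and is invertible on $P(V_1)$. Thus $\f=\el\oplus W$ with $\el\subset\mathfrak t\oplus P(V_0)$ and $W\subset P(V_1)$.

By the cocycle identity $\omega|_W$ is $\el$-invariant, and so is its kernel $W_0$. Let $w_1\in W_0$ represent $\varphi|_{W_0}$ with respect to the Euclidean scalar product. Since $\el$ acts by skew operators, (\ref{phi}) gives $\omega(\el,w_1)=0$. Thus $w_1\in\ker\omega=0$, that is, $\varphi|_{W_0}=0$. Now (\ref{phi}) gives $\omega(\el,W_0)=0$, so $W_0=0$.

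We can therefore write $\varphi=\omega(\cdot,w_0)|_W$ with $w_0\in W$. By invariance of $\omega|_W$, the subalgebra $e^{\ad w_0}\el$ is $\omega$-orthogonal to $W$. After conjugation by $e^{-w_0}$ we get $r=\vartheta+t$, with $t\in\Lambda^2\el$ and a $\mathfrak t$-invariant $\vartheta\in\Lambda^2W$. As a skew operator on $V_1$, $\vartheta$ commutes with $\mathfrak t$. A suitable orthonormal basis of $V_1$ brings both to $2\times2$ block form, and we arrive at (\ref{rE}).

\paragraph{Case 2: $\f$ contains an element $X=H+A+P(v)$, $A\in\oo(n)$.}
\emph{Step 1: the cocycle.} As $1+A$ is invertible, conjugation by an element of $\exp\g_1$ makes $v=0$. The eigenvalues of $\ad X$ have real part $0$ on $\g_0$ and $1$ on $\g_1$. Hence $\f=\el\oplus W$ with $\el=\f\cap\g_0$ and $W=\f\cap\g_1$. Every subalgebra of the compact Lie algebra $\g_0$ is reductive. So $\el=\mathfrak z\oplus\s$, with centre $\mathfrak z$ and semisimple part $\s\subset\oo(n)$, and we replace $X$ by its component in $\mathfrak z$. If $W=0$, then $r$ is of Abelian type. Assume $m=\dim W>0$.

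The cocycle identity makes $\omega|_W$ invariant under $\ad X$, whose eigenvalues on $\Lambda^2W$ have real part $2$. So $\omega|_W=0$. Together with (\ref{red}) and (\ref{phi}) this gives
\begin{equation}\label{omega}
\omega=(\varphi+\psi)([\cdot,\cdot])+\omega_0,\qquad\varphi|_\el=0,\quad\psi|_W=0,\quad\omega_0(\s\oplus W,\cdot)=0 .
\end{equation}
No nonzero element of $W$ lies in $\ker\omega$, hence $\el\cdot\varphi=W^*$. Let $\el_\varphi\subset\el$ be the stabilizer of $\varphi$. The $\omega$-orthogonal of the isotropic space $W$ is $\el_\varphi\oplus W$, so $\omega$ is nondegenerate on $\el_\varphi$. Being reductive, $\el_\varphi$ is Abelian. Then $\omega=\omega_0$ on $\el_\varphi$, and nondegeneracy forces
\begin{equation}\label{free}
\el_\varphi\cap\s=0 .
\end{equation}

Only $\psi|_\s$ matters in (\ref{omega}), so by (\ref{free}) we may take $\psi|_{\el_\varphi}=0$. Then $\psi(Y)=\varphi([Y,w])$ for some $w\in W$ and all $Y\in\el$, and $(\varphi+\psi)\circ e^{\ad w}=\varphi$. The automorphism $e^{\ad w}$ of $\f$ preserves $\omega_0$. We may thus assume $\psi=0$.

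\emph{Step 2: the dimension $m$.} If $m\le2$, then $\s$ acts trivially on $W$, and $\s=0$ by (\ref{free}).

Let $m\ge3$. Let $\mathcal G\subset SO(W)$ be the closure of the connected group generated by $\el\cap\oo(n)$, and $\mathcal S$ the compact normal subgroup generated by $\s$. The quotient $\mathcal G/\mathcal S$ is a torus. Since $\el\cap\oo(n)$ has codimension one in $\el$ and $\el\cdot\varphi=W^*$, the orbit $\mathcal G\varphi$ is open in the sphere $S^{m-1}$ through $\varphi$. It is also compact, so it is the whole sphere. Hence the sphere fibres over a torus, with the connected $\mathcal S$-orbits as fibres. As the sphere is simply connected, this torus is a point.

So $\mathcal S$ is transitive. By (\ref{free}), $\s$ acts faithfully and $\mathcal S\to S^{m-1}$ is a covering, hence a diffeomorphism. A nontrivial compact semisimple group has $H^3(\mathcal S,\R)\ne0$. We conclude that $m=4$, and that $\s\cong\mathfrak{su}(2)$ acts on $W\cong\HH$ by left multiplications.

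\emph{Step 3: the normal form.} In all cases $W\cong\K$. Right multiplications allow us to choose this identification so that $\varphi$ becomes $\re$. After conjugation by $O(n)$ and a boost we have $W=P(\K)$ and $\varphi(P(v))=\re v$. For $\K=\HH$ the action of $\s$ on $\R^{n-4}$ defines $\varpi$, and $\s=L(\mathop{\rm Im}\HH)$.

An element $Y\in\mathfrak z$ acts on $W$ as right multiplication by some $v\in\K$, and it commutes with $L(\K)$. Hence $Y-L(v)$ satisfies (\ref{der}) with $\partial=[\,\cdot\,,v]$. Thus $\el\subset L(\K)\oplus\mathfrak d$. The projection to $\mathfrak d$ is a homomorphism which kills $\s$, so the image of $\el$ is Abelian. Maximal Abelian subalgebras of $\mathfrak d$ are conjugate under $\exp\mathfrak d$, which preserves $L(\K)$, $W$ and $\varphi$. We may therefore assume
\[
\f\subset\hat\f=L(\K)\oplus\mathfrak c\oplus W .
\]

Extend $\varphi$ to $\hat\f$ by zero on $L(\K)\oplus\mathfrak c$. For $x\in\s\oplus W$ let $\chi_x=\varphi([x,\cdot\,])\in\hat\f^*$. By (\ref{omega}), $\chi_x|_\f=\omega(x,\cdot)$, so $(\id\otimes\chi_x)r=x$. The $r$-matrix $r_\K$ corresponds to the cocycle $\varphi([\cdot,\cdot])$ on $L(\K)\oplus W$, so $(\id\otimes\chi_x)r_\K=x$ as well. Consequently $r-r_\K\in\Lambda^2N$, where $N$ is the common kernel of the $\chi_x$.

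Let $L(v)+C+P(v')\in N$. Taking $x\in W$ gives $v=0$. Taking $x\in\s$ gives $\re([\K,\K]\,v')=0$, that is, $v'\in Z(\K)$. So $N=\mathfrak c\oplus P(Z(\K))$, and $r$ has the form (\ref{rJ}).

For any $r_J$, the same contractions show that its carrier contains $[\hat\f,\hat\f]=L([\K,\K])\oplus P(\K)$. The carrier also contains $(\id\otimes\varphi)r_J\in H+N$. Hence its derived algebra is $L([\K,\K])\oplus P(\K)$. This subalgebra determines $\K$, and the action of its Levi factor on Minkowski space determines the class of $\varpi$. Together with the last paragraph of Sect.~3, this proves Theorem~\ref{th1}(a).

\subsection{Non-triangular $r$-matrices}

This part specializes the analysis of \cite{AJ} to $\oo(D-1,1)$. For $D\ge5$ the algebra $\g_\C$ is simple. Let $\Omega$ be its split Casimir element for the form $(\cdot,\cdot)$. The invariants in $\Lambda^3\g$ form a line. So for non-triangular $r$ there is a number $c\ne0$, with $c^2$ real, such that $\rho=\frac12(\Omega+r/c)$ solves the homogeneous classical Yang--Baxter equation.

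The theorem of Belavin and Drinfeld \cite{BD} (see also \cite[Sect.~2]{ESS}) states that the solutions with $\rho+\rho^{21}=\Omega$ are exactly those for which, in some triangular decomposition $\n_-\oplus\h\oplus\n_+$,
\begin{equation}\label{BD}
\Omega-2\rho=\sum_{\alpha>0}e_\alpha\wedge f_\alpha-\hat s-2\sum_{k\ge1}\sum_{\alpha>0}f_\alpha\wedge T^ke_\alpha .
\end{equation}
Here $T:\Gamma_1\to\Gamma_2$ is an isometry without cycles between sets of simple roots, and $s$ is a skew operator obeying (\ref{BDs}). The map $T$ is extended to an endomorphism of $\n_+$ by $Te_\alpha=\eta_\alpha e_{T\alpha}$ with $\eta_\alpha\ne0$ for $\alpha\in\Gamma_1$, and by $Te_\alpha=0$ for the other simple roots. In particular, every $r_Q$ is a non-triangular $r$-matrix, with $c=\imath$.

Regard $\rho$ as an operator by contracting its first factor. It preserves $\h$ and $\n_\pm$, and it is unipotent on $\n_+$ and nilpotent on $\n_-$. Hence $\n_+$ and $\n_-$ are the sets of nilpotent elements in its generalized eigenspaces for $1$ and $0$. They are thus determined by $\rho$, and they are exchanged when $\rho$ is replaced by $\rho^{21}=\Omega-\rho$.

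Suppose that $c$ is real. Then $\sigma$ fixes $\rho$ and preserves $\n_+$. So $\n_+\cap\g$ is a non-Abelian subalgebra consisting of nilpotent elements. It is not reductive, so by the dichotomy above it is conjugate to a subalgebra of $\g_0\oplus\g_1$. But the nilpotent elements of $\g_0\oplus\g_1$ form the Abelian algebra $\g_1$, a contradiction.

So $c$ is imaginary, and after rescaling $r$ by a positive factor we may take $c=\imath$. Then (\ref{BD}) equals $\imath r$, and $(\sigma\otimes\sigma)\rho=\rho^{21}$. Thus $\sigma$ exchanges $\n_+$ and $\n_-$ and preserves $\h$, the intersection of their normalizers.

For odd $D$ this excludes the Cartan subalgebra containing $H$, which has a root fixed by $\sigma$. For even $D$ there is only one class of Cartan subalgebras. The sum of the positive roots is then fixed by $-\sigma=\mu$, so its $\varepsilon_l$-coordinate vanishes. In both cases permutations and reflections of the spacelike planes bring $\h$ and the simple roots to the form chosen in Sect.~2. The $\h\otimes\h$ component of the reality condition on $r$ is $\sigma s\sigma=-s$.

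For simple roots write $\alpha\prec\gamma$ if $\gamma=T^k\alpha$ for some $k\ge1$. This order splits the simple roots into chains. The components $f_\alpha\otimes e_\gamma$ of the reality condition show that
\begin{equation}
\alpha\prec\gamma\quad\Longrightarrow\quad\mu\gamma\prec\mu\alpha .
\end{equation}
Hence neither end of a nontrivial chain is fixed by $\mu$, and no chain contains two roots fixed by $\mu$. For odd $D$ we get $T=T_\emptyset$. For even $D$ there is at most one nontrivial chain. Its ends are $\alpha_{l-1}$ and $\alpha_l$, and it has at most one interior root. The spatial reflection which reverses $H$ induces $\mu$, so we may assume that the chain starts at $\alpha_{l-1}$. This leaves the maps (\ref{triples}).

The same components show that $\eta_{l-1}$ is real for $T_0$, and that $\eta_j=\bar\eta_{l-1}$ for $T_j$. The automorphisms of $\g$ which act trivially on $\h$ are the rescalings $e_i\mapsto\tau_ie_i$, $f_i\mapsto\tau_i^{-1}f_i$ with $\tau_{\mu i}\bar\tau_i=1$. All of them come from $\exp(\h\cap\g)$. They multiply $\eta_{l-1}$ by $|\tau_l|^2$ for $T_0$, and by the arbitrary nonzero number $\tau_j/\tau_{l-1}$ for $T_j$. We can therefore reach $\eta=\pm1$ in the first case and $\eta_{l-1}=\eta_j=1$ in the second. This is (\ref{rQ}).

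Finally, let two elements $r_Q$ be equivalent. They have the same $[[r,r]]$, so the positive factor is $1$. The automorphism relating them preserves $\n_\pm$. It therefore acts on $\h$ by a diagram automorphism commuting with $\mu$, that is, by $\id$ or $\mu$. For $T\ne T_\emptyset$ the second possibility is excluded, since it would move the start of the chain to $\alpha_l$. In the first case the automorphism is one of the rescalings above, which preserve $T$, $s$ and, for $T_0$, the sign $\eta$. This proves Theorem~\ref{th1}(b).

\end{document}
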